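\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The Euler-plate system in a container with a clamped lid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a three-dimensional inviscid incompressible fluid in a cylindrical
container closed by an undamped elastic plate. The plate is clamped, so the free
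boundary meets the rigid wall along an edge. We prove local existence and
uniqueness for velocities in $W^{2,3+}$ and plate data of any size in
$H^{4+}\times H^{2+}$, provided that the initial vorticity is vertical on the
edges of the container. This condition is necessary for a $C^1$ solution wherever
the wall is curved and the fluid moves along the edge. We also obtain a
continuation criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study an ideal fluid filling a tank whose lid is an elastic plate. Let
$D\subset\R^2$ be a bounded domain with smooth boundary and outer normal $\nu$.
Let $w(x',t)$ be the vertical displacement of the lid, and set $h=1+w$. In the
region $\Omega_w=\{(x',x_3):x'\in D,\ 0<x_3<h(x',t)\}$, the velocity and the
pressure obey the Euler equations
\begin{equation}\label{euler}
 u_t+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,
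\end{equation}
while the displacement obeys the clamped plate equation
\begin{equation}\label{plate}
 w_{tt}+\Delta^2w=p|_{x_3=h}\quad\text{in }D,\qquad
 w=\p_\nu w=0\quad\text{on }\p D .
\end{equation}
The fluid slips along the container and follows the lid, that is,
\begin{equation}\label{slip}
 u\cdot n=0\quad\text{on the bottom and the side wall},\qquad
 u\cdot(-\nabla w,1)=w_t\quad\text{on the lid}.
\end{equation}

Clamping is the standard way to attach a plate to a rigid frame. For viscous
fluids, it is the setting of the weak solutions in \cite{CDEG,G}; see \cite{B,GH}
for strong solutions with a periodic beam. It is also the usual condition in
models where a linear potential flow acts on a plate across a fixed boundary
\cite{CLW}.

The nonlinear inviscid theory, in contrast, concerns plates which have no
boundary. Periodic hydroelastic waves were treated in \cite{AS,LA}. For the
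Euler-plate system with horizontal periodicity, Kukavica and Tuffaha \cite{KT}
obtained a~priori estimates for velocities in $H^{2.5+\delta}$ and constructed
solutions in $H^3$. Ayd{\i}n, Kukavica, and Tuffaha \cite{AyKT} then proved
existence and uniqueness in $H^{2.5+\delta}$. A periodic nonlinear plate is
considered in \cite{BKMT}, and the related Euler equations with variable
coefficients in \cite{IKT}. For two-dimensional irrotational flows, there are
global weak solutions in the periodic case \cite{AKT}, and global well-posedness
holds on the line without damping \cite{ASY} and with damping \cite{WY}. To our
knowledge, there is no existence result for \eqref{euler}--\eqref{slip}, even for
irrotational or small data.

Clamping creates two obstacles. First, tangential derivatives do not preserve the
boundary conditions in \eqref{plate}, so the energy method of \cite{KT,AyKT} does
not apply. Second, the fluid domain has edges of angle $\pi/2$. This angle is
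critical for the Euler equations, since a smooth vorticity may generate a velocity
which is not Lipschitz. Results on inviscid flows with edges often assume acute
angles; see \cite{dP,MW} for water waves and \cite{EJ} for a fixed domain. Right
angles were handled in \cite{ABZ} for water waves in a rectangular basin, by a
global reflection which is not available for a curved wall or a clamped plate.
Closest to our setting is the work of Seth \cite{S} on steady flows through a
rigid pipe with right-angled edges. There, the div-curl system is solved for
vorticities that vanish on the edges.

In this paper, we solve the local Cauchy problem for \eqref{euler}--\eqref{slip}
with vorticity. Theorem~\ref{T1} gives existence and uniqueness when
$\curl u_0\times e_3=0$ on the edges. The cross-section $D$ is arbitrary, the
initial displacement may be large, and the regularity required of the data is no
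higher than in the periodic result \cite{AyKT}. Theorem~\ref{T2} shows that the
edge condition is not an artifact of the proof, and Theorem~\ref{T3} gives a
continuation criterion.

The proof combines the inertia of the plate with the part of the pressure which
depends on $w_{tt}$. This is the added mass \cite{CGN}, which appears as a Robin
condition for the pressure in \cite{KT,AyKT} and through the Dirichlet-to-Neumann
map in \cite{ASY}. We show that the rest of the pressure is a Lipschitz function
of the velocity measured only in $L^2$, owing to a cancellation of boundary terms.
We may therefore differentiate the plate equation in time instead of in space, and
no regularization is needed. The velocity is recovered from a div-curl estimate,
whose compatibility conditions at the edges follow from the clamping and are
transported by the flow. As in \cite{K,AyKT}, differences of solutions are
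measured in a weaker norm, and as in \cite{AyKT}, solutions are continued by an
estimate which is linear in the highest norm.

Section~\ref{S2} introduces the ALE (Arbitrary Lagrangian Eulerian) variables and
states the results. Existence and uniqueness are proved in Sections~\ref{S3}
and~\ref{S4}, and the other two theorems in Section~\ref{S5}.

\section{The clamped Euler-plate system and the main results}\label{S2}

\subsection{The ALE coordinates}

Let $\Omega=D\times(0,1)$, with the faces and the edges
\[
 \Gamma_0=D\times\{0\},\quad \Gamma_1=D\times\{1\},\quad
 \Sigma=\p D\times(0,1),\quad \EE=\p D\times\{0,1\}.
\]
We identify $\Gamma_1$ with $D$. The set $\EE$ also consists of the edges of
$\Omega_w$. The normal $\nu$ and the unit tangent $\tau$ of $\p D$ are regarded as
horizontal vectors, and the curvature is defined by $\p_\tau\tau=-\kappa\nu$.
Primes denote horizontal components, $(\nabla v)_{ij}=\p_jv_i$, and
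$\omega=\curl u$. The clamped conditions imply
\begin{equation}\label{clamp}
 \nabla w=0\quad\text{and}\quad(\nabla^2w)\tau=0\qquad\text{on }\p D.
\end{equation}

Define $\eta(y,t)=(y',y_3h(y',t))$, which maps $\Omega$ onto $\Omega_w$ and
satisfies $\nabla\eta=I$ on $\overline\Sigma$. Let $v=u\circ\eta$,
$q=p\circ\eta$, and $a=(\nabla\eta)^{-1}$, and set
\begin{equation}\label{vars}
\begin{gathered}
 U=hav=(hv',\,v_3-y_3v'\cdot\nabla w),\qquad \mu=(\nabla\eta)^Tv,\qquad G=haa^T,\\
 b=a(v-\eta_t)=h^{-1}(U-y_3w_te_3).
\end{gathered}
\end{equation}
Then $U=G\mu$, $\dv U=h(\dv u)\circ\eta$, and $\curl\mu=ha(\omega\circ\eta)$. In
particular, $\curl\mu=\omega$ on $\EE$. The system \eqref{euler}--\eqref{slip}
becomes
\begin{gather}
 v_t+b\cdot\nabla v+a^T\nabla q=0,\qquad \dv U=0\qquad\text{in }\Omega,\label{A1}\\
 U\cdot n=0\quad\text{on }\Gamma_0\cup\Sigma,\qquad U_3=w_t\quad\text{on }\Gamma_1,\label{A2}\\
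 w_{tt}+\Delta^2w=q|_{\Gamma_1}\quad\text{in }D,\qquad
 w=\p_\nu w=0\quad\text{on }\p D.\label{A3}
\end{gather}
Differentiating $(\nabla\eta)b=v-\eta_t$, we find that the momentum equation is
equivalent to
\begin{equation}\label{mu}
 \mu_t+b\cdot\nabla\mu+(\nabla b)^T\mu
 =\mu_t+\curl\mu\times b+\nabla(b\cdot\mu)
 =\nabla\bigl(\tfrac12|v|^2-q\bigr).
\end{equation}

The field $b$ is tangent to every face of $\Omega$. Thus, if
$b\in C([0,T];C^1(\overline\Omega))$, its flow $Y$ consists of $C^1$
diffeomorphisms of $\overline\Omega$ which preserve $\EE$. Define $m$ by
\begin{equation}\label{weber}
 (\nabla Y)^T(m\circ Y)=\mu(0).
\end{equation}
By \eqref{mu}, we have
$\p_t((\nabla Y)^T\mu\circ Y)=\nabla((\frac12|v|^2-q)\circ Y)$. This gives the
classical Weber and Cauchy formulas
\begin{equation}\label{cauchy}
 \mu-m\in\nabla H^1(\Omega),\qquad
 (\curl m)\circ Y=(\det\nabla Y)^{-1}\,\nabla Y\curl\mu(0).
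\end{equation}
The second identity follows from \eqref{weber} alone.

Finally, suppose that $w\in C^2$ and $w_t\in C^1$ are clamped and that $u\in C^1$
satisfies \eqref{slip}. On $\EE$, the velocity is parallel to $\tau$.
Differentiating $u_3(x',h)=w_t+u'(x',h)\cdot\nabla w$ and using \eqref{clamp}, we
get $\nabla'u_3=0$ on the upper edge, and the same is true on the lower edge.
Also, $\p_3u\cdot\nu=0$ on $\Sigma$. Since $\omega\times e_3=\p_3u'-\nabla'u_3$,
we conclude that
\begin{equation}\label{kin}
 u=(u\cdot\tau)\tau,\qquad \omega\times e_3=\p_3u',\qquad \omega\cdot\tau=0
 \qquad\text{on }\EE.
\end{equation}

\subsection{The main results}

Throughout the paper, we fix
\[
 0<\delta<\frac12\qquad\text{and}\qquad 3<r\le\frac{3}{1-\delta},
\]
so that $H^{2.5+\delta}(\Omega)\subset W^{2,r}(\Omega)\subset C^1(\overline\Omega)$
and $H^{4+\delta}(D)\subset C^3(\overline D)$. All constants may depend on $D$,
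$\delta$, and $r$, and subscripts indicate any further dependence. We write
$L^\infty_TX$ for $L^\infty(0,T;X)$.

\begin{theorem}[Local existence and uniqueness]\label{T1}
Let $w_0\in H^{4+\delta}\cap H^2_0(D)$ with $1+w_0>0$ on $\overline D$, and let
$\dot w_0\in H^{2+\delta}\cap H^2_0(D)$. Assume that
$u_0\in W^{2,r}(\Omega_{w_0})$ is divergence-free, satisfies \eqref{slip} with
$(w,w_t)=(w_0,\dot w_0)$, and obeys the edge condition
\begin{equation}\label{edge}
 \omega\times e_3=0\qquad\text{on }\EE.
\end{equation}
Let $M\ge1$ bound the norms of these data and $\max(1+w_0)^{-1}$. Then there are
$T=T(M)>0$ and a unique solution $(v,q,w)$ of \eqref{A1}--\eqref{A3} on $[0,T]$
with these initial data such that $h>0$ on $\overline D\times[0,T]$ and
\begin{equation}\label{class}
\begin{gathered}
 v\in L^\infty_TW^{2,r}(\Omega),\qquad v_t\in L^\infty_TL^2(\Omega),\qquad
 q\in L^\infty_TH^1(\Omega),\\
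 w\in L^\infty_TH^{4+\delta}(D),\qquad w_t\in L^\infty_TH^{2+\delta}(D),\qquad
 w_{tt}\in L^\infty_TH^{\delta}(D).
\end{gathered}
\end{equation}
The condition \eqref{edge} holds for all $t\in[0,T]$. Moreover, for any two
solutions in this class, the quantity
\[
 P(t)=\nm{v_1-v_2}_{L^2}+\nm{w_1-w_2}_{H^{2+\delta}}+\nm{\p_t(w_1-w_2)}_{H^\delta}
\]
satisfies $P(t)\le CP(0)$, where $C$ depends on $T$, the norms in \eqref{class},
and $\min h_i$.
\end{theorem}

The condition \eqref{edge} holds for all irrotational flows, for flows whose
vorticity vanishes on the edges, and for the rigid rotation in a round tank. The
next result shows that it cannot be dropped.

\begin{theorem}[Necessity of the edge condition]\label{T2}
Let $(v,q,w)$ solve \eqref{A1}--\eqref{A3} on $[0,T]$, where $T>0$, with $h>0$ and
\[
 v\in C([0,T];C^1(\overline\Omega)),\quad v_t,\nabla q\in L^2_TL^2,\quad
 w\in C([0,T];C^2(\overline D)),\quad w_t\in C([0,T];C^1(\overline D)).
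\]
Then $\omega\cdot\tau=0$ and $\kappa\,(u\cdot\tau)(\omega\cdot\nu)=0$ on
$\EE\times[0,T]$.
\end{theorem}

Consequently, if $\kappa\,u_0\cdot\tau\ne0$ on a dense subset of $\EE$, then data
satisfying the other assumptions of Theorem~\ref{T1} generate a solution \emph{if
and only if} they satisfy \eqref{edge}. For instance, if $D$ is the unit disk, the
smooth data $w_0=\dot w_0=0$ and $u_0=x_3(-x_2,x_1,0)$ generate no $C^1$ solution
on any time interval. We do not decide the case in which \eqref{edge} fails only
on arcs where $\kappa\,u_0\cdot\tau$ vanishes.

\begin{theorem}[Continuation]\label{T3}
If the maximal time of existence $T^*$ of the solution in Theorem~\ref{T1} is
finite, then
\[
 \limsup_{t\to T^*}\bigl(\nm{v(t)}_{C^1}+\nm{w(t)}_{C^2}
 +\nm{1/h(t)}_{L^\infty}\bigr)=\infty .
\]
\end{theorem}

\subsection{The reduced system}

A \emph{state} is a pair $S=(w,U)$ such that $w\in H^{4+\delta}\cap H_0^2(D)$,
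$\min h>0$, $U\in W^{2,r}(\Omega)$, and
\[
 \dv U=0,\qquad U\cdot n=0\ \text{ on }\Gamma_0\cup\Sigma,\qquad
 \gamma U:=U_3|_{\Gamma_1}\in H^{2+\delta}\cap H^2_0(D).
\]
A state determines $v$, $u$, $\mu$, $G$, and $b$ by \eqref{vars}, with $\gamma U$
in place of $w_t$. Note that $\int_D\gamma U=0$. We set
\begin{align*}
 K(S)&=\nm w_{C^2}+\nm U_{C^1}+\nm{1/h}_{L^\infty},\\
 d(S_1,S_2)&=\nm{w_1-w_2}_{H^{2+\delta}}+\nm{\gamma U_1-\gamma U_2}_{H^\delta}
 +\nm{U_1-U_2}_{L^2}.
\end{align*}
A \emph{path} is a family of states $S(t)$, $0\le t\le T$, continuous with respect
to $d$, for which $\gamma U=w_t$ and
\[
 N_1=\nm w_{L^\infty_TH^{4+\delta}}+\nm{w_t}_{L^\infty_TH^{2+\delta}}
 +\nm{w_{tt}}_{L^\infty_TH^{\delta}},\quad
 N_2=\nm U_{L^\infty_TW^{2,r}},\quad N_3=\nm{U_t}_{L^\infty_TL^2}
\]
are finite. By interpolation, $w$ is then continuous in time with values in $C^3$,
while $w_t$, $U$, and $b$ are continuous with values in $C^1$.

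Let $\HH$ be the space of mean-zero functions in $L^2(D)$, and let $\Pi$ be the
orthogonal projection onto $\HH$. Let $\PP$ be the orthogonal projection of
$L^2(\Omega)^3$ onto $(\nabla H^1(\Omega))^\perp$. For a state $S$ and a smooth
function $\chi$, define
\begin{equation}\label{Q}
 Q_S[\chi]=\int_{\Gamma_1}U_3\,v'\cdot\nabla'\chi
 -\int_\Omega a(U\cdot\nabla v)\cdot\nabla\chi .
\end{equation}
The first integral equals $-\int_{\Gamma_1}\chi\dv'(U_3v')$, and thus
$|Q_S[\chi]|\le C_{K(S)}\nm{\nabla\chi}_{L^2}$. For $\phi\in\HH$, let $\chi_\phi$
and $\pi_S$ be the functions in $H^1(\Omega)$ with mean zero on $\Gamma_1$ such
that
\begin{equation}\label{neu}
 \int_\Omega G\nabla\chi_\phi\cdot\nabla\chi=\int_{\Gamma_1}\phi\chi,\qquad
 \int_\Omega G\nabla\pi_S\cdot\nabla\chi=Q_S[\chi],\qquad \chi\in H^1(\Omega).
\end{equation}
We put $\NN_w\phi=\chi_\phi|_{\Gamma_1}$ and $f(S)=\pi_S|_{\Gamma_1}$. Given a
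path $\bar S$, we consider the following system for a path $S$:
\begin{equation}\label{lin}
 (I+\NN_{\bar w})w_{tt}+\Pi\Delta^2w=f(\bar S),\qquad
 \p_t\PP\mu+\PP(\curl\mu\times\bar b)=0 .
\end{equation}

\begin{lemma}\label{Lequiv}
Solutions of \eqref{A1}--\eqref{A3} in the class \eqref{class} correspond
bijectively to the paths $S$ which satisfy \eqref{lin} with $\bar S=S$.
\end{lemma}

\begin{proof}
By \eqref{mu}, the second equation in \eqref{lin} holds if and only if \eqref{A1}
holds for some $q\in L^\infty_TH^1$, which is unique up to a function of time.
Multiply the momentum equation by $ha$. We have
$(ha)_tv=(w_tv',-y_3v'\cdot\nabla w_t)$, and incompressibility gives
$a\p_3v=(\p_3v',-\dv'v')$. Hence
\[
 G\nabla q=-U_t-a(U\cdot\nabla v)+\bigl(\p_3(y_3w_tv'),\,-\dv'(y_3w_tv')\bigr).
\]
We test this identity with $\nabla\chi$ and integrate the last term by parts.
Since $\int_\Omega U_t\cdot\nabla\chi=\int_{\Gamma_1}w_{tt}\chi$, we get
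\[
 \int_\Omega G\nabla q\cdot\nabla\chi=-\int_{\Gamma_1}w_{tt}\chi+Q_S[\chi].
\]
Thus $\Pi(q|_{\Gamma_1})=f(S)-\NN_ww_{tt}$, and the first equation in \eqref{lin}
is the projection of the plate equation onto $\HH$. The remaining scalar equation
$\int_{\Gamma_1}q=\int_D\Delta^2w$ fixes the free function of time.
\end{proof}

Theorem~\ref{T1} is a consequence of the next two statements. We denote by $S_0$
the state determined by the initial data.

\begin{proposition}\label{P1}
There are $R_1,R_2,R_3,T_0>0$, depending only on $M$, with the following property.
For $T\le T_0$, let $\KK$ be the set of paths such that $S(0)=S_0$,
$h\ge1/(2M)$, $N_j\le R_j$ for $j=1,2,3$, and \eqref{edge} holds for all $t$. Then
$\KK$ is nonempty, and for every $\bar S\in\KK$ there is $S\in\KK$ which
solves~\eqref{lin}.
\end{proposition}

\begin{proposition}\label{P2}
For $i=1,2$, let $S_i$ solve \eqref{lin} with $\bar S=\bar S_i$. Assume that
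$T\le R$ and that all four paths satisfy $N_1,N_2,N_3\le R$ and $h\ge1/R$. Then
\begin{equation}\label{diff}
 d(S_1(t),S_2(t))\le C_R\Bigl(d(S_1(0),S_2(0))
 +\int_0^td(\bar S_1(s),\bar S_2(s))\,ds\Bigr),\qquad 0\le t\le T.
\end{equation}
\end{proposition}

We first deduce existence from these propositions. Proposition~\ref{P1} is then
proved in Sections~\ref{Sell}--\ref{Scon}, and Proposition~\ref{P2} in
Section~\ref{S4}.

\section{Proof of Theorem~\ref{T1}: Existence}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T1}: Existence]
Equip $\KK$ with the metric $\sup_{0\le t\le T}d$. This space is complete. Indeed,
the bounds on $N_j$ pass to the limit of a Cauchy sequence by weak compactness.
The boundary conditions and \eqref{edge} pass to the limit since, for every $t$,
the sequence converges in $C^2(\overline D)\times C^1(\overline\Omega)$. By
Propositions~\ref{P1} and~\ref{P2}, the map $\bar S\mapsto S$ is well defined on
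$\KK$, and its Lipschitz constant is at most $C_MT$. For small $T=T(M)$, it has a
fixed point, which is the desired solution by Lemma~\ref{Lequiv}.
\end{proof}

\subsection{Elliptic estimates at the edges}\label{Sell}

In this subsection, $w\in C^3(\overline D)$ is clamped, $h>0$, and
$\nm w_{C^3}+\nm{1/h}_{L^\infty}\le K$. We start with a scalar problem, in which
each of the three faces of $\Omega_w$ is labeled as either Dirichlet or Neumann.

\begin{lemma}\label{Lscalar}
Let $F\in W^{1,r}(\Omega_w)^3$ and $g\in L^r(\Omega_w)$. On every edge that joins
a Dirichlet face to a Neumann face, assume that $F\cdot n=0$, where $n$ is the
normal of the Neumann face. Suppose that $\varphi\in H^1(\Omega_w)$ vanishes on
the Dirichlet faces and that
\[
 \int_{\Omega_w}\nabla\varphi\cdot\nabla\chi=\int_{\Omega_w}(F\cdot\nabla\chi+g\chi)
\]
for all $\chi\in C^2(\overline{\Omega_w})$ vanishing on the Dirichlet faces. Then
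$\varphi\in W^{2,r}$ and
\[
 \nm\varphi_{W^{2,r}}\le C_K(\nm F_{W^{1,r}}+\nm g_{L^r}+\nm\varphi_{H^1}).
\]
\end{lemma}

\begin{proof}
Away from $\EE$, this is the classical $W^{2,r}$ theory \cite[Chapter~2]{Gr}. We
consider a point of the upper edge; the lower edge is treated in the same way with
$w=0$. Extend $w$ to $C^3(\R^2)$, let $\beta$ be an arclength parametrization of
$\p D$ starting at the given point, and define
\[
 \Phi(\xi)=\bigl(x'+\xi_3\nabla w(x'),\ h(x')-\xi_3\bigr),\qquad
 x'=\beta(\xi_2)-\xi_1\nu(\beta(\xi_2)).
\]
The matrix $\nabla\Phi(0)$ is orthogonal, so $\Phi$ is a $C^2$ diffeomorphism on a
ball $B$ whose radius depends only on $K$. It maps $\{\xi_3=0\}$ into the graph of
$h$ and, by \eqref{clamp}, $\{\xi_1=0\}$ into $\p D\times\R$. Hence it maps
$B^+=B\cap\{\xi_1>0,\ \xi_3>0\}$ onto $\Omega_w\cap\Phi(B)$.

On $\{\xi_3=0\}$, the vector $\p_3\Phi$ is normal to the lid. On $\{\xi_1=0\}$,
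the relations \eqref{clamp} give
\[
 \p_1\Phi=-(1+\xi_3\p_\nu^2w)\nu,\qquad \p_2\Phi=\pm\tau,\qquad \p_3\Phi=-e_3.
\]
Therefore the $C^1$ matrix $\GG=|\det\nabla\Phi|(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$
satisfies
\begin{equation}\label{orth}
 \GG_{jk}=0\quad\text{on }\{\xi_j=0\},\qquad j\in\{1,3\},\ k\ne j.
\end{equation}
In the variables $\xi$, the equation has the same form, with
$\GG\nabla\varphi$ in place of $\nabla\varphi$ and with the data
$\tilde F=|\det\nabla\Phi|(\nabla\Phi)^{-1}F\circ\Phi\in W^{1,r}$ and
$\tilde g\in L^r$.

Next, we remove the Neumann data. Let $\{\xi_j=0\}$ be a Neumann face, and let
$k_j$ be the trace of $\tilde F_j/\GG_{jj}$ on it, multiplied by a cutoff equal to
one on $\frac12B$. Extend $k_j$ across the edge as an even function if the other
face is Neumann, and as an odd function if it is Dirichlet. In the latter case,
$k_j$ vanishes on the edge by assumption. Since $1/r<1-1/r<1$, the extension is
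bounded in $W^{1-1/r,r}(\R^2)$ in both cases \cite[Sections~1.4--1.5]{Gr}. Choose
$\ell_j\in W^{2,r}(\{\xi_j>0\})$ with $\ell_j=0$ and $\p_j\ell_j=k_j$ on
$\{\xi_j=0\}$. After symmetrization, $\ell_j$ has the same parity as $k_j$. By
\eqref{orth}, it then satisfies the homogeneous Dirichlet or conormal condition on
the other face.

Let $\ell$ be the sum of the functions $\ell_j$. In $\frac12B^+$, the function
$\varphi^*=\varphi\circ\Phi-\ell$ is a weak solution of
\[
 -\dv(\GG\nabla\varphi^*)=g^*:=\tilde g-\dv(\tilde F-\GG\nabla\ell)\in L^r
\]
with homogeneous boundary conditions. Reflect $\varphi^*$ and $g^*$ oddly across
the Dirichlet faces and evenly across the Neumann faces. Extend $\GG$ by
$\GG(\sigma_j\xi)=\sigma_j\GG(\xi)\sigma_j$, where $\sigma_j$ is the reflection in
$\{\xi_j=0\}$. By \eqref{orth}, the extended matrix is Lipschitz, and the equation
now holds weakly in all of $\frac12B$. The interior theory
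\cite[Theorem~8.8, Lemma~9.16, Theorem~9.11]{GT} gives
$\nm{\varphi^*}_{W^{2,r}(\frac14B)}\le C_K(\nm{g^*}_{L^r}+\nm{\varphi^*}_{L^r})$.
As $r<6$, we have $H^1\subset L^r$, and the lemma follows by covering.
\end{proof}

We turn to the div-curl system. The reduction to scalar problems, and the fact
that the edges should be lines of curvature, as they are by \eqref{clamp}, both
appear in \cite{S}. We need a version in which only one component of the vorticity
vanishes on the edges.

\begin{lemma}\label{Ldivcurl}
Let $\dot w\in H^{2+\delta}\cap H_0^2(D)$ have mean zero. Assume that
$m,\curl m\in W^{1,r}(\Omega)$ and $\tau\cdot\curl m=0$ on $\EE$. Then there is a
unique $\mu\in m+\nabla H^1(\Omega)$ such that $U=G\mu$ satisfies $\dv U=0$,
$U\cdot n=0$ on $\Gamma_0\cup\Sigma$, and $U_3=\dot w$ on $\Gamma_1$. Moreover,
\[
 \nm U_{W^{2,r}}\le
 C_K(\nm m_{W^{1,r}}+\nm{\curl m}_{W^{1,r}}+\nm{\dot w}_{H^{2+\delta}}).
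\]
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the Lax--Milgram lemma. Since $\eta\in C^3$,
it suffices to estimate the corresponding field $u=\tilde m+\nabla\varphi$ on
$\Omega_w$, where $\tilde m=(a^Tm)\circ\eta^{-1}$. Choose
$\psi\in H^{2.5+\delta}(\Omega)\subset W^{2,r}$, bounded in terms of $\dot w$, with
$\psi=\dot w$ on $\Gamma_1$ and $\psi=0$ on $\Gamma_0$. The field
$L=(\psi\circ\eta^{-1})e_3$ has the same normal trace as $u$. Also, $\curl L=0$ on
$\EE$, since $\nabla\dot w=0$ on $\p D$. Lemma~\ref{Lscalar}, with three Neumann
faces, $F=L-\tilde m$, and $g=\dv L$, shows that $\varphi\in W^{2,r}$. Hence
$V=u-L$ satisfies
\[
 V,\ \dv V,\ \curl V\in W^{1,r},\qquad V\cdot n=0\ \text{ on }\p\Omega_w,\qquad
 \tau\cdot\curl V=0\ \text{ on }\EE,
\]
with the required bounds.

For any $C^2$ vector field $E$, we have $\nabla(V\cdot E)=\curl(V\times E)+F$, where
\[
 F=(\dv V)E-(\dv E)V+(\nabla E+\nabla E^T)V+E\times\curl V\in W^{1,r}.
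\]
Suppose that $E$ is either normal or tangent on each face. Label the faces of the
first kind as Dirichlet, noting that $V\cdot E=0$ there, and the others as
Neumann. If $\chi\in C^2$ vanishes on the Dirichlet faces, then
\[
 \int_{\Omega_w}\curl(V\times E)\cdot\nabla\chi
 =\int_{\p\Omega_w}(n\times(V\times E))\cdot\nabla\chi
 =\int_{\p\Omega_w}(E\cdot n)\,V\cdot\nabla\chi=0 .
\]
Thus $V\cdot E$ solves the problem in Lemma~\ref{Lscalar} with $g=0$. On an edge
between a Dirichlet face and a Neumann face with the normal $n$, the vectors $V$
and $n\times E$ are parallel to $\tau$, and $E\cdot n=0$. Therefore,
\begin{equation}\label{compat}
 F\cdot n=(V\cdot\tau)(n\cdot\p_\tau E+\tau\cdot\p_nE)\qquad\text{on that edge}.
\end{equation}

With $s=x_3/h$ and $c\in C^\infty(\overline D;\R^2)$, we use the fields
\[
 E^0=(-s\nabla w,\,1)\qquad\text{and}\qquad E^c=(c,\ s\,c\cdot\nabla w).
\]
The field $E^0$ is normal to the lid and to the bottom, and it equals $e_3$ on
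$\Sigma$. Here $n=\nu$, $\p_\tau E^0=0$, and
$\tau\cdot\p_\nu E^0=-s\,\nu\cdot(\nabla^2w)\tau=0$, so \eqref{compat} vanishes.
The field $E^c$ is tangent to the lid and to the bottom. If $c=\nu$ on $\p D$,
then it is normal to $\Sigma$. In this case $n=\pm e_3$, and \eqref{compat}
vanishes because $E^c_3=0$ on $\overline\Sigma$ and $c$ does not depend on $x_3$.
If $c$ is tangent to $\p D$, then all the faces are Neumann, and there is nothing
to check. In these three cases, Lemma~\ref{Lscalar} bounds $V\cdot E$ in
$W^{2,r}$.

To conclude, let $\tilde\nu$ be a smooth extension of $\nu$ to $\overline D$. For
$k=1,2$, we have $e_k=\tilde\nu_k\tilde\nu+c_k$ with $c_k$ tangent to $\p D$, so
$V\cdot E^{e_k}$ is bounded in $W^{2,r}$ as well. The fields $E^{e_1}$, $E^{e_2}$,
and $E^0$ form a $C^2$ frame with the determinant $1+s^2|\nabla w|^2$, and the
estimate follows.
\end{proof}

\subsection{Pressure estimates}

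\begin{lemma}\label{Lpre}
Let $S_1$ and $S_2$ be states.

\emph{(i)} The operator $\NN_{w_1}$ is symmetric and nonnegative on $\HH$, and
\[
 \nm{\NN_{w_1}\phi}_{H^{1/2}}\le C\nm\phi_{L^2},\qquad
 \nm{(\NN_{w_1}-\NN_{w_2})\phi}_{H^{1/2}}\le C\nm{w_1-w_2}_{C^1}\nm\phi_{L^2},
\]
where $C$ depends only on $\nm{w_i}_{C^1}$ and $\min h_i$.

\emph{(ii)} If $K(S_1),K(S_2)\le K$, then $\nm{f(S_1)}_{H^\delta}\le C_K$ and
\begin{gather}
 \nm{f(S_1)-f(S_2)}_{H^\delta}\le C_K\,d(S_1,S_2),\label{flip}\\
 \nm{U_1-U_2}_{L^2}\le C_K\bigl(\nm{\PP(\mu_1-\mu_2)}_{L^2}+\nm{w_1-w_2}_{H^1}
 +\nm{\gamma U_1-\gamma U_2}_{L^2}\bigr).\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
We write $[g]=g_1-g_2$. Part (i) and the bound for $f(S_1)$ follow from
\eqref{neu}, the trace theorem, and $\nm{[G]}_{L^\infty}\le C\nm{[w]}_{C^1}$. For
\eqref{L2}, decompose $[\mu]=\PP[\mu]+\nabla\theta$, so that
$[U]=G_1(\PP[\mu]+\nabla\theta)+[G]\mu_2$. The identity
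$\int_\Omega[U]\cdot\nabla\theta=\int_{\Gamma_1}[\gamma U]\theta$ then bounds
$\nm{\nabla\theta}_{L^2}$ by the right side of \eqref{L2}, and \eqref{L2} follows.

For \eqref{flip}, we first claim that, for any state with $K(S)\le K$,
\begin{equation}\label{dual}
 \nm{\nabla\chi_\phi}_{L^2(\Omega)}+\nm{\NN_w\phi}_{H^{1-\delta}(D)}
 \le C_K\nm\phi_{(H^\delta)'}.
\end{equation}
By \eqref{neu}, both $\nm{\nabla\chi_\phi}_{L^2}$ and $\nm{\NN_w\phi}_{H^{1/2}}$
are bounded by $C_K\nm\phi_{(H^{1/2})'}$. By interpolation, it is thus enough to
show that $\NN_w\Pi$ is bounded from $L^2$ to $H^1$. We use a Rellich identity, as
in \cite{JK}. Let $\phi\in\HH$ be smooth. The harmonic function
$\varphi=\chi_\phi\circ\eta^{-1}$ belongs to $W^{2,r}$ by Lemma~\ref{Lscalar},
applied with $F=(x_3/h)\phi e_3$ and $g=\dv F$. The field
$x_3(|\nabla\varphi|^2e_3-2\p_3\varphi\nabla\varphi)$ has no flux through
$\Gamma_0\cup\Sigma$, and the divergence theorem gives
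\[
 \int_Dh\,\bigl(|\nabla\varphi|^2-2\phi\,\p_3\varphi\bigr)\big|_{x_3=h}\,dx'
 =\int_{\Omega_w}\bigl(|\nabla\varphi|^2-2|\p_3\varphi|^2\bigr).
\]
Hence $\nabla\varphi$ is bounded in $L^2$ on the lid by $C_K\nm\phi_{L^2}$, which
proves \eqref{dual}.

Next, we estimate $Q_{S_1}-Q_{S_2}$. Since $av=U/h$, we have
$a(U\cdot\nabla v)=h^{-1}U\cdot\nabla U+\mathcal R$, where $\mathcal R$ is a smooth
function of $(y_3,h,\nabla h,\nabla^2h,U)$ for $h>0$. Therefore,
\[
 Q_S[\chi]=\TT_h(U,U)-\int_\Omega\mathcal R\cdot\nabla\chi,\qquad
 \TT_h(U,V):=\int_{\Gamma_1}h^{-1}U_3V'\cdot\nabla'\chi
 -\int_\Omega h^{-1}(U\cdot\nabla V)\cdot\nabla\chi,
\]
and $\nm{[\mathcal R]}_{L^2}\le C_Kd(S_1,S_2)$. The key point is that $\TT_h$ is
symmetric up to a term with no boundary integral and no derivative of $U$ or $V$.
Indeed, let $U,V\in C^1$ be divergence-free and tangent to $\Gamma_0\cup\Sigma$,
and let $\chi\in H^2$. Then $U\cdot\nabla V-V\cdot\nabla U=\curl(V\times U)$ and
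\[
 \int_\Omega\curl(h^{-1}V\times U)\cdot\nabla\chi
 =\int_{\Gamma_1}h^{-1}(U_3V'-V_3U')\cdot\nabla'\chi,
\]
whence
\begin{equation}\label{sym}
 \TT_h(U,V)-\TT_h(V,U)=\int_\Omega\bigl(\nabla h^{-1}\times(V\times U)\bigr)\cdot\nabla\chi.
\end{equation}
Now write
\[
 \TT_{h_1}(U_1,U_1)-\TT_{h_2}(U_2,U_2)
 =\TT_{h_1}([U],U_1)+\TT_{h_1}(U_2,[U])+(\TT_{h_1}-\TT_{h_2})(U_2,U_2),
\]
and use \eqref{sym} to interchange the arguments in the second term. Every
interior integral is then bounded by $C_Kd(S_1,S_2)\nm{\nabla\chi}_{L^2}$. Every
boundary integral has the form $\int_{\Gamma_1}g\,k\cdot\nabla'\chi$, where $g$ is
$[\gamma U]$ or $[h^{-1}]$ and $\nm k_{C^1}\le C_K$. Since $0<\delta<1/2$, the
gradient maps $H^{1-\delta}(D)$ into $H^{-\delta}(D)=(H^\delta(D))'$
\cite[Section~1.4.4]{Gr}. Consequently,
\begin{equation}\label{Qlip}
 |Q_{S_1}[\chi]-Q_{S_2}[\chi]|\le C_Kd(S_1,S_2)
 \bigl(\nm{\nabla\chi}_{L^2(\Omega)}+\nm{\chi}_{H^{1-\delta}(\Gamma_1)}\bigr).
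\end{equation}
Finally, let $\phi\in\HH$ be smooth, and let $\chi=\chi_\phi\in H^2$ correspond to
$w_1$. By \eqref{neu},
\[
 \int_D[f]\phi=\int_\Omega G_1\nabla[\pi]\cdot\nabla\chi
 =Q_{S_1}[\chi]-Q_{S_2}[\chi]-\int_\Omega[G]\nabla\pi_{S_2}\cdot\nabla\chi .
\]
By \eqref{dual}, \eqref{Qlip}, and $H^{2+\delta}(D)\subset C^1$, the right side is
at most $C_Kd(S_1,S_2)\nm\phi_{(H^\delta)'}$. As $[f]$ has mean zero, \eqref{flip}
follows by duality.
\end{proof}

\subsection{Plate estimates}

Let $A$ be the positive self-adjoint operator on $\HH$ associated with the form
$\int_D\Delta\phi\Delta\psi$ on $\HH\cap H_0^2$. By elliptic regularity,
$A=\Pi\Delta^2$ with the domain $\HH\cap H^2_0\cap H^4$. Denote by $\HH_\sigma$ the
domain of $A^{\sigma/4}$, with the norm $|z|_\sigma=\nm{A^{\sigma/4}z}_{L^2}$. Fix
$\rho\in C_c^\infty(D)$ with $\int\rho=1$. With equivalent norms,
\begin{equation}\label{spaces}
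 \HH_\delta=\HH\cap H^\delta,\qquad
 \HH_{2+\delta}=\HH\cap H_0^2\cap H^{2+\delta},\qquad
 \HH_{4+\delta}=\HH\cap H_0^2\cap H^{4+\delta}.
\end{equation}
Indeed, $[L^2,H_0^2]_{\delta/2}=H^\delta$ since $\delta<1/2$
\cite[Chapter~1, Section~11]{LM}. The mean-zero condition is preserved under
interpolation because of the projection $z\mapsto z-\rho\int z$. Likewise,
$z\mapsto(\Delta^2)^{-1}\Delta^2z$, with the clamped inverse, is a projection onto
$H^2_0$ which is bounded on $H^2$ and on $H^4$. This gives the first two
identities, and the third follows by elliptic regularity. Note that $\HH_\delta$
carries no boundary condition, so the pressure is an admissible force.

\begin{lemma}\label{Lplate}
Let $\NN(t)$, $0\le t\le T$, be symmetric nonnegative operators on $\HH$ with
\[
 |\NN(t)\phi|_\delta\le\Lambda|\phi|_0,\qquad
 |(\NN(t)-\NN(s))\phi|_\delta\le L|t-s||\phi|_0 .
\]
Consider the equation $(I+\NN)z''+Az=g$, and let $C_*=C_\Lambda e^{C_\Lambda LT}$
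with $C_\Lambda$ sufficiently large.

\emph{(i)} If $g\in L^1_T\HH_\delta$, then every solution with
$(z,z',z'')\in L^\infty_T(\HH_4\times\HH_2\times\HH)$ satisfies
\[
 |z(t)|_{2+\delta}+|z'(t)|_\delta\le
 C_*\Bigl(|z(0)|_{2+\delta}+|z'(0)|_\delta+\int_0^t|g|_\delta\Bigr).
\]

\emph{(ii)} If $g$ is Lipschitz with values in $\HH_\delta$ and
$(z(0),z'(0))\in\HH_{4+\delta}\times\HH_{2+\delta}$, then there is a unique such
solution, and for almost every $t$,
\[
 |z(t)|_{4+\delta}+|z'(t)|_{2+\delta}+|z''(t)|_\delta\le
 C_*\Bigl(|z(0)|_{4+\delta}+|z'(0)|_{2+\delta}+|g(0)|_\delta+\int_0^T|g'|_\delta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the projection onto the first $n$ eigenfunctions of $A$, and let
$J=I+\Pi_n\NN\Pi_n$ on its range. We first consider $Jz''+Az=g$ in this
finite-dimensional space. We have $I\le J\le C_\Lambda$ and
$|J'\phi|_\delta\le L|\phi|_0$. Since $J^{-1}=I-\Pi_n\NN J^{-1}$, the operator
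$J^{-1}$ is also bounded by $C_\Lambda$ in the norm $|\cdot|_\delta$. For $g=0$,
\[
 \frac d{dt}\bigl((Jz',z')+(Az,z)\bigr)=(J'z',z'),\qquad
 \frac d{dt}\bigl((Jz'',z'')+(Az',z')\bigr)=-(J'z'',z''),
\]
and $(Jz'',z'')=(J^{-1}Az,Az)$. The evolution operator is therefore bounded by
$C_*$ in the norms of $\HH_2\times\HH_0$ and $\HH_4\times\HH_2$. By interpolation,
it is bounded by $C_*$ in $\HH_{2+\delta}\times\HH_\delta$, uniformly in $n$.
Duhamel's formula gives the estimate in (i) for the finite-dimensional problem.

The derivative $\zeta=z'$ satisfies $J\zeta''+A\zeta=g'-J'\zeta'$, with
$\zeta'(0)=J(0)^{-1}(g(0)-Az(0))$. The estimate just proved and Gronwall's lemma
bound $|z'|_{2+\delta}+|z''|_\delta$ as in (ii), and $Az=g-Jz''$ bounds
$|z|_{4+\delta}$. Applying this to the projected data and passing to a weak-$*$
limit, we obtain the solution and the estimate in (ii).

If $z$ is any solution as in (i), then $\Pi_nz$ solves the finite-dimensional
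problem with the force $\Pi_ng-\Pi_n\NN(I-\Pi_n)z''$. The last term tends to zero
in $L^1_T\HH_\delta$ by dominated convergence. This proves (i), and hence the
uniqueness in (ii).
\end{proof}

\subsection{The vorticity estimate}

\begin{lemma}\label{Lvor}
Let $S$ be a path which satisfies \eqref{edge} for all $t$, and assume that
\[
 \sup_{0\le t\le T}\bigl(\nm w_{C^3}+\nm{1/h}_{L^\infty}\bigr)+\int_0^T\nm U_{C^1}\le K .
\]
Let $m$ be given by \eqref{weber}. Then $\curl m\times e_3=0$ on $\EE$, we have
$\p_t\PP m+\PP(\curl m\times b)=0$, and
\begin{equation}\label{mest}
 \nm{m(t)}_{W^{1,r}}+\nm{\curl m(t)}_{W^{1,r}}
 \le C_K\nm{\mu(0)}_{W^{2,r}}\Bigl(1+\int_0^t\nm U_{W^{2,r}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The field $b$ need not belong to $W^{2,r}$, so we estimate the physical flow
$X=\eta\circ Y$, as in \cite{BB}. It solves $X_t=u\circ X$ with $X(0)=\eta(0)$.
Thus $\nabla X$ and its inverse are bounded by $C_K$, and
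\[
 \nm{\nabla^2X(t)}_{L^r}\le C_K+C_K\int_0^t
 \bigl(\nm{\nabla u}_{L^\infty}\nm{\nabla^2X}_{L^r}+\nm{\nabla^2u}_{L^r}\bigr).
\]
The differentiation is justified by extending $u$ to
$L^\infty_TW^{2,r}(\R^3)$ and mollifying. By Gronwall's lemma, the map
$Y=\eta^{-1}\circ X$ is bi-Lipschitz with the constant $C_K$, and
$\nm{Y(t)}_{W^{2,r}}\le C_K(1+\int_0^t\nm U_{W^{2,r}})$. Now \eqref{mest} follows
from \eqref{weber}, the second identity in \eqref{cauchy}, and
$W^{1,r}\subset L^\infty$. Moreover, $m\in W^{1,r}(\Omega\times(0,T))$, and
differentiating \eqref{weber} in time gives
\[
 m_t+\curl m\times b=-\nabla(b\cdot m).
\]

It remains to check the edge condition. We have $b'=v'$, so \eqref{kin} and
\eqref{edge} imply $\p_3b'=0$ on $\EE$. Along a trajectory in $\EE$, the vector
$\p_3Y'$ therefore solves $\p_t\p_3Y'=(\nabla'b'\circ Y)\p_3Y'$ with zero initial
value. Hence $(\nabla Y)e_3$ is vertical on $\EE$. Since $\curl\mu(0)$ is vertical
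there, so is $\curl m$, by \eqref{cauchy}.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{P1}}\label{Scon}

\begin{proof}[Proof of Proposition~\ref{P1}]
We choose $R_1$, $R_2$, $R_3$, and $T_0$ in this order. Below, $C_R$ depends on
$M$ and all three $R_j$. Let $\bar S\in\KK$. We take $T_0$ so small that
$T_0R_2\le1$ and that every displacement with $w(0)=w_0$ and $N_1\le R_1$
satisfies $\nm{w(t)-w_0}_{C^1}\le1/(2M)$. In particular, such a displacement has
$h\ge1/(2M)$ and $\nm w_{C^1}\le C_M$.

We look for $w=z+c\rho$, where $c=\int_Dw_0$. The first equation in \eqref{lin}
reads
\[
 (I+\NN_{\bar w})z''+Az=g:=f(\bar S)-c\,\Pi\Delta^2\rho,\qquad
 (z(0),z'(0))=(w_0-c\rho,\dot w_0).
\]
We have $d(\bar S(t),\bar S(s))\le(2R_1+R_3)|t-s|$. By Lemma~\ref{Lpre} and
\eqref{spaces}, Lemma~\ref{Lplate}(ii) applies with $\Lambda\le C_M$, $L\le C_R$,
$|g(0)|_\delta\le C_M$, and $|g'|_\delta\le C_R$. It provides $w$ with
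\[
 N_1\le C_Me^{C_RT}(1+C_RT).
\]
We set $R_1=2C_M$ and require $e^{C_RT_0}(1+C_RT_0)\le2$.

Next, let $m$ be given by Lemma~\ref{Lvor} for the path $\bar S$. Since
$TR_2\le1$, the left side of \eqref{mest} is at most $C_{M,R_1}$. For every $t$,
let $U(t)$ be the field given by Lemma~\ref{Ldivcurl} for $w(t)$, $w_t(t)$, and
$m(t)$. Then $\nm{U(t)}_{W^{2,r}}\le C_{M,R_1}=:R_2$. The pair $S(t)=(w(t),U(t))$
is a state with $\gamma U=w_t$, and $S(0)=S_0$ by the uniqueness in
Lemma~\ref{Ldivcurl}. Since $\PP\mu=\PP m$ and $\curl\mu=\curl m$, the second
equation in \eqref{lin} and the condition \eqref{edge} follow from
Lemma~\ref{Lvor}.

That equation gives $\nm{\p_t\PP\mu}_{L^2}\le C_{M,R_1,R_2}$. Applying \eqref{L2}
to $S(t)$ and $S(s)$, we get $N_3\le C_{M,R_1,R_2}=:R_3$. Thus $S\in\KK$.

Finally, we may carry out the same construction with $\NN_{\bar w}$ and
$f(\bar S)$ replaced by zero and with $m(t)$ replaced by the initial value of
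$\mu$. This requires no path $\bar S$ and obeys the same bounds, so $\KK$ is
nonempty.
\end{proof}

\section{Proof of Theorem~\ref{T1}: Uniqueness}\label{S4}

\begin{proof}[Proof of Proposition~\ref{P2}]
We again write $[g]=g_1-g_2$. Let $d_0=d(S_1(0),S_2(0))$ and
$\bar d=d(\bar S_1,\bar S_2)$. The number $c=\int_D[w]$ does not depend on time,
and $|c|\le Cd_0$. The function $z=[w]-c\rho$ satisfies
\[
 (I+\NN_{\bar w_1})z''+Az=f(\bar S_1)-f(\bar S_2)
 -(\NN_{\bar w_1}-\NN_{\bar w_2})\p_t^2w_2-c\,\Pi\Delta^2\rho .
\]
By Lemma~\ref{Lpre}, the right side is bounded in $\HH_\delta$ by
$C_R(\bar d+d_0)$. Hence Lemma~\ref{Lplate}(i) gives
\begin{equation}\label{dw}
 \nm{[w](t)}_{H^{2+\delta}}+\nm{[w_t](t)}_{H^\delta}
 \le C_R\Bigl(d_0+\int_0^t\bar d\Bigr).
\end{equation}

Next, let $Z=\PP[\mu]$. Lemma~\ref{Lscalar} with $w=0$ shows that $Z\in W^{1,r}$.
Also, $\dv Z=0$, $Z\cdot n=0$, and $\curl Z=\curl[\mu]$. The second equation in
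\eqref{lin} gives
\[
 \frac12\frac d{dt}\nm Z_{L^2}^2=-\int_\Omega(\curl Z\times\bar b_1)\cdot Z
 -\int_\Omega(\curl\mu_2\times[\bar b])\cdot Z .
\]
Since $Z$ and $\bar b_1$ are both tangent to $\p\Omega$, integration by parts
yields
\[
 \int_\Omega(\curl Z\times\bar b_1)\cdot Z
 =\int_\Omega\Bigl((Z\cdot\nabla\bar b_1)\cdot Z-\frac12|Z|^2\dv\bar b_1\Bigr).
\]
Moreover, $\nm{[\bar b]}_{L^2}\le C_R\bar d$ and $\nm{Z(0)}_{L^2}\le C_Rd_0$. By
Gronwall's lemma, $\nm{Z(t)}_{L^2}$ is bounded by the right side of \eqref{dw}.
Combining this with \eqref{dw} and \eqref{L2}, we obtain \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}: Uniqueness]
By Lemma~\ref{Lequiv}, two solutions in the class \eqref{class} satisfy
\eqref{diff} with $\bar S_i=S_i$. Gronwall's lemma gives
$d(S_1(t),S_2(t))\le Cd(S_1(0),S_2(0))$. Since $d(S_1,S_2)$ is comparable to $P$,
this is the stated stability estimate. If the data agree, then $S_1=S_2$, and the
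pressures agree by Lemma~\ref{Lequiv}.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first assertion is contained in \eqref{kin}. Under the present assumptions,
$b$ and $\mu$ belong to $C([0,T];C^1(\overline\Omega))$ and $\mu_t\in L^2_TL^2$.
This suffices for \eqref{cauchy}. Let $X=\eta\circ Y$, and note that
$\det\nabla X=h(0)$ since $\dv u=0$. The Cauchy formula becomes
$\omega\circ X=h(0)^{-1}\nabla X\curl\mu(0)$, which holds up to the boundary by
continuity. Hence $\frac d{dt}\omega=\omega\cdot\nabla u$ along every trajectory,
including those in $\EE$.

Along a trajectory in $\EE$, we have
$\frac d{dt}\tau=-\kappa(u\cdot\tau)\nu$. Using $(\nabla u-\nabla u^T)\omega=0$ and
\eqref{kin}, we also get
\[
 (\omega\cdot\nabla u)\cdot\tau=\omega\cdot\p_\tau u
 =\omega\cdot\p_\tau\bigl((u\cdot\tau)\tau\bigr)=-\kappa(u\cdot\tau)(\omega\cdot\nu).
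\]
Therefore $0=\frac d{dt}(\omega\cdot\tau)=-2\kappa(u\cdot\tau)(\omega\cdot\nu)$.
The trajectories cover $\EE$ at every time, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1} and uniqueness, \eqref{edge} holds on $[0,T^*)$. Suppose that
$T^*<\infty$ and that the quantity in the statement remains bounded. Below, $C$
depends on this bound, on $T^*$, and on the data. We have $K(S(t))\le C$. Thus
$\nm{w_t}_{C^1}=\nm{\gamma U}_{C^1}\le C$, and $\nm{\p_t\PP\mu}_{L^2}\le C$ by
\eqref{lin}. By Lemma~\ref{Lpre}(i), the operators $\NN_{w(t)}$ satisfy the
assumptions of Lemma~\ref{Lplate} with $\Lambda,L\le C$.

Denote by $N(t)$ the norm $N_1$ on the interval $[0,t]$. By \eqref{L2},
\[
 d(S(t),S(s))\le C\int_s^t(1+N),\qquad 0\le s\le t<T^*,
\]
and then \eqref{flip} gives $\nm{\p_tf(S)}_{H^\delta}\le C(1+N)$ almost
everywhere. Lemma~\ref{Lplate}(ii) yields the linear inequality
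$N(t)\le C+C\int_0^tN$. Hence $N$ is bounded on $[0,T^*)$, and so is
$\nm w_{C^3}$.

Now Lemma~\ref{Lvor} applies with a uniform $K$. By \eqref{cauchy}, the field
$U(t)$ is the one given by Lemma~\ref{Ldivcurl} for $w(t)$, $w_t(t)$, and $m(t)$.
Therefore,
\[
 \nm{U(t)}_{W^{2,r}}\le C+C\int_0^t\nm U_{W^{2,r}},
\]
and $U$ is bounded in $W^{2,r}$. By weak continuity in time, the states $S(t)$,
for all $t<T^*$, satisfy the assumptions of Theorem~\ref{T1} with one and the same
$M$. Restarting at a time $t>T^*-T(M)$ extends the solution beyond $T^*$, which is
a contradiction.
\end{proof}

\end{document}
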